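# A short proof of the Latin Tableau Conjecture for the first four parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow and Tiefenbruck proved that every Young diagram has a Latin tableau whose four largest color classes have the sizes predicted by the Latin Tableau Conjecture. Their proof is a long case analysis with explicit colorings. We give a short proof. The main observation is that deleting an antidiagonal from a Young diagram has an exactly computable effect on the largest union of $p$ matchings. This also proves the conjecture for a family of types with arbitrarily many parts.

## 1. Introduction

We identify a partition $\lambda$ with its Young diagram, the set of boxes $(i,j)$ with $i\ge1$ and $1\le j\le\lambda_i$. A *line* is a row or a column of $\lambda$. A *matching* is a set of boxes, possibly empty, with at most one box on each line. Thus the boxes are the edges of a bipartite graph whose vertices are the lines.

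A *Latin tableau* of shape $\lambda$ is a coloring of the boxes in which every color class is a matching. Its *type* is the list of class sizes in weakly decreasing order, padded with zeros when necessary.

For $E\subseteq\lambda$ and $p\ge0$, let $\alpha_p(E)$ be the largest size of a union of $p$ matchings in $E$. Write
$$\alpha_p=\alpha_p(\lambda),\qquad \delta_p=\alpha_p-\alpha_{p-1}.$$
The sequence $\delta=(\delta_1,\delta_2,\dots)$ is the *chromatic difference sequence* of $\lambda$.

Call a list of integers $\mu_1\ge\dots\ge\mu_r\ge0$ *admissible* if
$$\mu_1+\dots+\mu_t\le\alpha_t\qquad(1\le t\le r).$$
By the definition of $\alpha_t$, the sizes of disjoint matchings in $\lambda$ form an admissible list. The Latin Tableau Conjecture [2, 3] asserts that every admissible partition of $|\lambda|$ is the type of a Latin tableau of shape $\lambda$. We prove the following.

**Theorem 1.** *For every Young diagram $\lambda$ and every admissible list $(\mu_1,\mu_2,\mu_3,\mu_4)$, there are disjoint matchings in $\lambda$ of sizes $\mu_1,\mu_2,\mu_3,\mu_4$. In particular, there is a Latin tableau of shape $\lambda$ whose type begins with $\delta_1,\delta_2,\delta_3,\delta_4$.*

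### Previous work

The conjecture was posed as a question by Chow, Fan, Goemans and Vondrák [2]. It implies the wide partition conjecture for free matroids. Results on that conjecture in [1, 2, 4] give complete colorings of special shapes, such as wide shapes with at most three distinct row lengths.

For arbitrary shapes, the best result I know is the main theorem of Chow and Tiefenbruck [3, Theorem 3], which is the last sentence of Theorem 1. I know of no proof other than theirs. They first treat two and three colors. They then distinguish cases according to $(\delta_1-\delta_2,\ \delta_1-\delta_3,\ \delta_1-\delta_4)$, which has thirteen possible values. Five values need separate constructions based on excluded subdiagrams. Three of these constructions cut the diagram into building blocks, color infinite families of blocks explicitly, and join the blocks by rules with exceptions for small blocks.

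### What is new

The contribution is the proof. It rests on two short lemmas, valid for every $p$:

- Deleting an antidiagonal of $m\le\alpha_1$ boxes changes $\alpha_p$ to $\min(\alpha_p,\ \alpha_{p+1}-m)$.
- Deleting at most $q$ boxes from each row lowers $\alpha_p$ by at most $pq$.

Theorem 1 follows in a few lines, with no excluded subdiagrams, building blocks or computation. The only inputs are two classical facts about bipartite graphs, which we recall with proofs in Section 2. No result of [3] is assumed. Section 5 gives two further consequences of the lemmas that are not in [3].

## 2. Two classical facts

For a set $X$ of lines, let $E-X$ denote the set of boxes of $E$ that lie on no line of $X$.

**Fact A** (see [6, Corollary 21.4b]). *For every $E\subseteq\lambda$ and $p\ge0$,*
$$\alpha_p(E)=\min_X\bigl(p|X|+|E-X|\bigr),\tag{1}$$
*where $X$ ranges over all sets of lines.*

*Proof.* By Kőnig's edge-coloring theorem, a set of boxes is a union of $p$ matchings exactly when it has at most $p$ boxes on each line. Form a network with an arc of capacity $p$ from the source to each row, an arc of capacity $1$ from row $i$ to column $j$ for each $(i,j)\in E$, and an arc of capacity $p$ from each column to the sink. The largest value of an integral flow is then $\alpha_p(E)$.

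Given a cut, let $X$ consist of the rows on the sink side and the columns on the source side. The cut has capacity $p|X|+|E-X|$, so (1) is the max-flow min-cut theorem. ∎

By (1), $\alpha_p$ is a minimum of affine functions of $p$, and so it is concave in $p$. Hence $\delta_1\ge\delta_2\ge\dots\ge0$, a fact due to de Werra [7].

Call a list of nonnegative integers *balanced* if any two of its terms differ by at most one.

**Fact B** (see [5]). *If a balanced list of $p$ terms has sum at most $\alpha_p(E)$, then $E$ contains $p$ disjoint matchings with these sizes.*

*Proof.* Among all families of $p$ disjoint matchings in $E$ with the required total size, choose one that minimizes the sum of the squares of the sizes. Suppose two members satisfy $|M|\ge|M'|+2$. The components of $M\cup M'$ are alternating paths and cycles, so some component is a path with one more edge in $M$ than in $M'$. Exchanging $M$ and $M'$ along this path lowers the sum of squares, a contradiction.

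So the sizes are balanced. A balanced list is determined, up to order, by its length and its sum. ∎

## 3. Two deletion lemmas

For $m\ge0$, define the *antidiagonal*
$$A_m=\{(i,\,m+1-i):1\le i\le m\}.$$
It has $m$ boxes, no two in the same row or column, and different antidiagonals are disjoint.

**Lemma 2.** *If $0\le m\le\alpha_1$, then $A_m\subseteq\lambda$, and for every $p\ge0$,*
$$\alpha_p(\lambda\setminus A_m)=\min(\alpha_p,\ \alpha_{p+1}-m).$$

*Proof.* Suppose a box $(i,j)$ of $A_m$ is missing from $\lambda$. Then the first $i-1$ rows and the first $j-1$ columns cover $\lambda$. This gives $\alpha_1\le i+j-2=m-1$, a contradiction. So $A_m\subseteq\lambda$.

Put $E=\lambda\setminus A_m$. Clearly $\alpha_p(E)\le\alpha_p$ and $\alpha_p(E)+m\le\alpha_{p+1}$. For the reverse inequality, take a set $X$ that attains the minimum in (1) for $E$. We claim that $X$ can be chosen to consist of the first $a$ rows and the first $b$ columns, for some $a,b\ge0$.

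Hold the set $C$ of columns in $X$ fixed. Let $\ell_i$ and $e_i$ be the numbers of boxes in row $i$ of $\lambda-C$ and of $E-C$, respectively. Row $i$ contributes $p$ to $p|X|+|E-X|$ if it belongs to $X$, and contributes $e_i$ otherwise. Since $A_m$ is a matching, $\ell_i-1\le e_i\le\ell_i$. Therefore
$$\ell_i>p\ \Longrightarrow\ e_i\ge p,\qquad\qquad \ell_i\le p\ \Longrightarrow\ e_i\le p.$$
So $X$ remains a minimizer if we replace its rows by the rows with $\ell_i>p$. These form an initial segment, because $\ell_1\ge\ell_2\ge\cdots$. Now hold these rows fixed and apply the same argument to the columns. This proves the claim.

For such an $X$, the boxes of $A_m-X$ are those $(i,m+1-i)$ with $a<i\le m-b$. There are $\max(0,\,m-|X|)$ of them. Hence
$$
\begin{aligned}
\alpha_p(E)&=p|X|+|\lambda-X|-\max(0,\,m-|X|)\\
&=\min\bigl(p|X|+|\lambda-X|,\ \ (p+1)|X|+|\lambda-X|-m\bigr)\\
&\ge\min(\alpha_p,\ \alpha_{p+1}-m),
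\end{aligned}
$$
where the last step is (1) applied to $\lambda$. ∎

The containment $A_m\subseteq\lambda$ appears in [3, Proposition 3], and the reduction to initial rows and columns for $\lambda$ itself is [3, Theorem 1]. Optimizing a cut one line at a time also appears in [2]. The new point is that the reduction survives the deletion of a matching.

**Lemma 3.** *If $F\subseteq\lambda$ has at most $q$ boxes in each row, then $\alpha_p(\lambda\setminus F)\ge\alpha_p-pq$.*

*Proof.* Let $X$ attain the minimum in (1) for $\lambda\setminus F$. Once the gaps left by the lines of $X$ are closed, $\nu=\lambda-X$ is a Young diagram. Let $T$ be the set of boxes in the first $p$ rows of $\nu$.

A column of $\nu$ with $h$ boxes has exactly $\min(h,p)$ boxes in $T$, and at most $\min(h,p)$ boxes in any union of $p$ matchings. So a union of $p$ matchings in $\lambda$ has at most $|T|$ boxes in $\nu$. It also has at most $p|X|$ boxes outside $\nu$. Since $|T\cap F|\le pq$, we get
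$$\alpha_p\le p|X|+|T|\le p|X|+|\nu\setminus F|+pq=\alpha_p(\lambda\setminus F)+pq.\qquad∎$$

## 4. Proof of Theorem 1

Let $(\mu_1,\mu_2,\mu_3,\mu_4)$ be admissible, and put $k=\mu_1\le\alpha_1$.

**Case 1: $(\mu_1,\mu_2,\mu_3)$ or $(\mu_2,\mu_3,\mu_4)$ is balanced.** Let $s$ be the sum of this triple, and let $m$ be the remaining term. Admissibility gives $s\le\alpha_3$ and $s\le\alpha_4-m$. Hence $s\le\alpha_3(\lambda\setminus A_m)$ by Lemma 2. By Fact B, the triple is realized by three disjoint matchings in $\lambda\setminus A_m$. Take $A_m$ as the remaining matching.

If Case 1 does not apply, then
$$\mu_3\le k-2\qquad\text{and}\qquad\mu_4\le\mu_2-2.\tag{2}$$

**Case 2: (2) holds and $\mu_2<k$.** Then $\mu_t\le k-t+1$ for $t=1,2,3,4$. Take the $t$-th matching to be any $\mu_t$ boxes of $A_{k-t+1}$, which lies in $\lambda$ by Lemma 2.

**Case 3: (2) holds and $\mu_2=k$.** Since $\alpha_2\ge2k$, Fact B gives two disjoint matchings of size $k$. Let $F$ be their union. Lemma 3 gives $\alpha_2(\lambda\setminus F)\ge2k-4$. By Fact B again, $\lambda\setminus F$ contains two disjoint matchings of size $k-2$. Discard boxes from these to reach the sizes $\mu_3$ and $\mu_4$.

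This proves the first assertion.

For the second, note that $(\delta_1,\delta_2,\delta_3,\delta_4)$ is weakly decreasing and has partial sums $\alpha_1,\dots,\alpha_4$, so it is admissible. Use four disjoint matchings of these sizes as color classes, and give every remaining box a new color of its own. If $\delta_4\ge1$, the type begins with $\delta_1,\dots,\delta_4$. If $\delta_4=0$, then no box remains, since adding one to the empty fourth matching would cover $\alpha_4+1$ boxes with four matchings. So the conclusion holds in this case too. ∎

## 5. Two further consequences

The argument of Case 1 works for any number of colors.

**Corollary 4.** *Let $\mu$ be a partition of $|\lambda|$ whose parts greater than $1$ form a balanced list after at most one of them is deleted. Then a Latin tableau of shape $\lambda$ and type $\mu$ exists if and only if $\mu$ is admissible.*

*Proof.* Only sufficiency needs proof. Let $\mu_1,\dots,\mu_r$ be the parts greater than $1$. The case $r=0$ is trivial. Otherwise, delete one of these parts, $m$, so that the other $r-1$ are balanced, and let $s$ be their sum.

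Admissibility gives $m\le\alpha_1$ and $s\le\min(\alpha_{r-1},\,\alpha_r-m)$. By Lemma 2 and Fact B, these $r-1$ parts are realized by disjoint matchings in $\lambda\setminus A_m$. Add $A_m$, and give every remaining box its own color. ∎

The analogous statement for arbitrary bipartite graphs is false, as the example with $\delta=(5,3,1)$ in [3, Figure 2] shows.

**Corollary 5.** *For every Young diagram and all $p,q\ge0$,*
$$\alpha_{p+q}\ge\alpha_p+\alpha_q-pq.$$

*Proof.* Let $F$ be a largest union of $q$ matchings. Then $\alpha_{p+q}\ge|F|+\alpha_p(\lambda\setminus F)\ge\alpha_q+\alpha_p-pq$ by Lemma 3. ∎

For $p=1$ this is the bound $\delta_{q+1}\ge\delta_1-q$ of [3, Proposition 4]. For $p=q=2$ it says that $\delta_3+\delta_4\ge\delta_1+\delta_2-4$. This explains why $\delta$ never begins with $(k,k,k-2,k-3)$, a fact found by computation in [3].

The full conjecture is not settled here. Already for five colors, the arguments above do not cover the list $(k,k,k,k-2,k-2)$ in general.
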